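\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[bookmarks=false]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Belts in reduced word graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reiner and Roichman conjectured that the diameter of the graph of reduced words of a permutation, or of a signed permutation, is at most the number of rank two subsystems in its inversion set. For permutations, Gaetz and Gao conjectured that one can subtract the number of $3412$ patterns from this bound. We prove both conjectures for all elements which avoid the pattern $4321$. In fact, any two reduced words of such an element lie on a closed walk which reverses each rank two subsystem at most twice. The same holds, in every finite Coxeter group, for two reduced words traced by straight segments. The conjectures remain open in general.
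\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Matsumoto and Tits, braid moves connect any two reduced words for an element of a Coxeter group. It is not known how many moves may be needed, even for a permutation. Reiner and Roichman conjectured an upper bound, and Gaetz and Gao proposed a sharper one. Our main result proves these bounds for permutations with no decreasing subsequence of length four, and proves the Reiner--Roichman bound for the corresponding signed permutations.

\begin{notation}
Let $(W,S)$ be a finite Coxeter system, with simple reflections $s_i$, simple roots $\alpha_i$, and positive roots $\Phi^+$. We write words by their indices, so $121$ stands for $s_1s_2s_1$. A \emph{move} is one application of a braid relation, and commutations count as moves. For $w\in W$, the graph $G(w)$ has the reduced words of $w$ as its vertices and the moves as its edges. We write $d$ for the distance in $G(w)$.
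\end{notation}

\begin{notation}
For permutations $w$ and $\pi$, let $N_\pi(w)$ be the number of occurrences of the pattern $\pi$ in the one-line notation of $w$. A signed permutation $w$ \emph{avoids $4321$} if the full sequence $w(-n),\ldots,w(-1),w(1),\ldots,w(n)$ has no decreasing subsequence of length four.
\end{notation}

\subsection{The diameter conjectures}

Let $\Inv(w)=\{\beta\in\Phi^+\mid w^{-1}\beta\notin\Phi^+\}$.

\begin{defn}
A \emph{packet} of $w$ is a subset of $\Inv(w)$ of the form $\Phi^+\cap P$, where $P$ is a plane spanned by roots. The set of packets of $w$ is denoted $L_2(w)$.
\end{defn}

A reduced word lists the elements of $\Inv(w)$ in some order, and a move reverses the order of exactly one packet; see \S\ref{ss:packets}. For a permutation, a packet is either a pair of disjoint inversions or the three inversions of a $321$ pattern.

\begin{ex}
The permutation $3241$ has two packets, one of each kind. Its graph is the path through $1231$, $1213$ and $2123$, which has diameter two. The permutation $3412$ also has two packets, but its only reduced words are $2132$ and $2312$. One of its packets is never reversed.
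\end{ex}

\begin{conj}[Reiner--Roichman {\cite[Conjecture 5.9]{RR}}]\label{conj:RR}
If $W$ has type $A$ or $B$, then $\diam G(w)\le |L_2(w)|$ for all $w\in W$.
\end{conj}

\begin{conj}[Gaetz--Gao {\cite[\S 3.3]{GG}}]\label{conj:GG}
Every permutation $w$ satisfies
\[ \diam G(w)\le |L_2(w)|-N_{3412}(w). \]
\end{conj}

Call a walk in $G(w)$ \emph{tight} if it reverses no packet twice. Both conjectures would be easy if any two reduced words were joined by a tight walk. This fails already for very simple permutations.

\begin{ex}\label{ex:nottight}
Let $w=321654987$. Its inversions fall into three packets $\{a_1,a_2,a_3\}$, $\{b_1,b_2,b_3\}$ and $\{c_1,c_2,c_3\}$, which a reduced word may shuffle arbitrarily. Consider the reduced words which list the inversions as
\[ b_1\,a_1\,a_2\,c_1\,b_2\,b_3\,c_2\,a_3\,c_3 \qquad\text{and}\qquad c_3\,b_3\,c_2\,a_3\,a_2\,c_1\,b_2\,b_1\,a_1. \]
A tight walk between them must reverse all three of these packets, and cannot reverse a pair on which the two words agree. So until the first of the three is reversed, we have
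\[ a_2<c_1<c_2<a_3,\qquad b_1<a_1<a_2<b_2,\qquad c_1<b_2<b_3<c_2. \]
None of the three packets is then consecutive, so none can be reversed first.
\end{ex}

\subsection{Belts}

Instead of one efficient walk between two words, we look for two walks which are efficient on average.

\begin{defn}
A \emph{belt} is a closed walk in $G(w)$ which reverses each packet at most twice. We call $w$ \emph{belted} if any two of its reduced words lie on a common belt.
\end{defn}

A belt has length at most $2|L_2(w)|$, so two words on it are at distance at most $|L_2(w)|$. Packets which are never reversed can be left out of this count.

\begin{thm}\label{thm:main}
Every permutation and every signed permutation which avoids $4321$ is belted.
\end{thm}

\begin{cor}\label{cor:main}
Conjectures \ref{conj:RR} and \ref{conj:GG} hold for all elements which avoid $4321$.
\end{cor}

The bound is sharp. For example, we deduce in Corollary \ref{cor:exact} that
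\[ \diam G(w)=|L_2(w)|-N_{3412}(w) \]
whenever $w$ avoids $4321$, $4312$, $3421$, $4132$ and $3241$.

Here is the idea of the proof. Using commutations alone, one can \emph{sort} a word by pushing small letters to the left, or \emph{cosort} it by pushing them to the right. We show that, in the absence of $4321$, the trouble in Example \ref{ex:nottight} never occurs between two sorted words, or between two cosorted words (Theorem \ref{thm:sorted}). One half of our belt runs through sorted words, and the other half through cosorted words.

Belts also exist for a second reason, which does not involve patterns. Call a reduced word \emph{straight} if its gallery in the Coxeter arrangement is traced by a line segment which meets no two hyperplanes at once.

\begin{thm}\label{thm:straight}
In any finite Coxeter group, two straight reduced words for $w$ lie on a common belt. In particular, they are at distance at most $|L_2(w)|$.
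\end{thm}

\begin{rem}
We do not prove either conjecture for arbitrary $w$. Our results show that a counterexample must contain $4321$ and must involve a word which is not straight. In \S\ref{ss:fails} we explain where the argument breaks down.
\end{rem}

\subsection{Earlier work}

Autord and Dehornoy \cite{AD} showed that the largest distance in $S_n$ has order $n^4$. Reiner and Roichman \cite{RR} proved that $\diam G(w_0)=|L_2(w_0)|$ for the longest element in types $A$ and $B$; see also Assaf \cite{Assaf}. Dahlberg and Kim \cite{DK} computed the diameter for direct sums and for many skew sums, and showed that it equals $|L_2(w)|$ when $w$ avoids $231$ or avoids $312$. Gaetz and Gao \cite{GG} proved the lower bound $\frac12|L_2(w)|$ for permutations, which was also conjectured in \cite{RR}. When $w$ avoids $321$, all moves are commutations and both conjectures are elementary. We know of no earlier proof of either one for all $4321$-avoiding elements.

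\begin{rem}
The idea of comparing two routes whose lengths have a known sum comes from \cite[Proposition 3.12]{RR}. There the routes pass through two fixed words, while ours depend on the words to be joined. Sorted words are the lexicographic normal forms of Anisimov and Knuth \cite{AK}. The sorted and cosorted words of a commutation class play the role of two conjugate linear extensions of a two-dimensional poset, as in \cite{FR}.
\end{rem}

\begin{rem}
If commutations are free of charge, the diameter is known to be $N_{321}(w)$, by Gutierres, Mamede and Santos \cite{GMS}. Billey, Chau and Liu \cite{BCL} extend this to affine permutations.
\end{rem}

\subsection{Outline of paper}

We set up packets and wiring diagrams in \S\ref{sec:basics}. Theorem \ref{thm:main} is proven for permutations in \S\ref{sec:sorted}, and for signed permutations in \S\ref{sec:B}. In \S\ref{sec:more} we build larger belted permutations from smaller ones, and prove Theorem \ref{thm:straight}.

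\section{Packets and wiring diagrams}\label{sec:basics}

\subsection{Moves reverse packets}\label{ss:packets}

We recall some standard facts, for which see \cite{BB,RR}. If $r=i_1\cdots i_\ell$ is a reduced word for $w$, then the roots
\begin{equation}
\beta_k=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k}),\qquad 1\le k\le \ell,
\end{equation}
list $\Inv(w)$ without repetition. We say that $\beta_k$ \emph{carries} the letter $i_k$. When a move is applied to a factor of $r$, the roots of that factor form a packet. The move reverses this part of the list and fixes the rest. In a commutation, the two roots change places and each keeps its letter.

Two packets share at most one root, so a move does not affect the order of any other packet. Hence a walk reverses a packet an even number of times if its endpoints order that packet in the same way, and an odd number of times otherwise.

\begin{notation}
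Let $M(w)\subset L_2(w)$ be the set of packets reversed by at least one edge of $G(w)$.
\end{notation}

\begin{lem}\label{lem:bound}
If $r$ and $r'$ lie on a belt, then $d(r,r')\le |M(w)|$.
\end{lem}

\begin{proof}
The belt has length at most $2|M(w)|$, and splits into two walks between $r$ and $r'$.
\end{proof}

\begin{lem}\label{lem:four}
Suppose a closed walk is the concatenation of four tight walks. If no packet is reversed by all four, then it is a belt.
\end{lem}

\begin{proof}
Each packet is reversed at most three times, and an even number of times.
\end{proof}

\subsection{Wiring diagrams}\label{ss:wiring}

Let $W=S_n$. Place strands $1,\ldots,n$ in positions $1,\ldots,n$, with position $1$ at the bottom. Read a word from left to right, and let the letter $i$ exchange the strands in positions $i$ and $i+1$. At the end of a word for $w$, position $p$ holds the strand $w(p)$.

The word is reduced if and only if no two strands cross twice. In this case $\Inv(w)$ is identified with the set of pairs of strands which cross, and the word lists these crossings in the order in which they happen. We use two observations repeatedly.
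\begin{itemize}
\item Two strands which do not form an inversion keep their initial order at every moment of every reduced word for $w$.
\item The permutation $w$ avoids $4321$ if and only if no four strands cross pairwise.
\end{itemize}
Just before two consecutive commuting letters, both strands of the crossing with the smaller letter lie below both strands of the other crossing.

\begin{lem}\label{lem:3412}
Every permutation $w$ satisfies $|M(w)|\le |L_2(w)|-N_{3412}(w)$.
\end{lem}

\begin{proof}
This is the observation behind Conjecture \ref{conj:GG} in \cite{GG}. Suppose $a<b<c<d$ appear in $w$ in the order $c,d,a,b$. The crossings $\{a,d\}$ and $\{b,c\}$ form a packet. Since $a$ is always below $b$, and $d$ is always above $c$, neither pair of strands ever lies entirely below the other. So this packet is not in $M(w)$. Different occurrences of $3412$ give different packets.
\end{proof}

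Thus Corollary \ref{cor:main} follows from Theorem \ref{thm:main} and Lemmas \ref{lem:bound} and \ref{lem:3412}.

\section{Sorted words}\label{sec:sorted}

In this section $W=S_n$.

\subsection{Sorting and cosorting}

\begin{defn}
A word $i_1\cdots i_\ell$ is \emph{sorted} if $i_{k+1}\ge i_k-1$ for all $k$, and \emph{cosorted} if $i_{k+1}\le i_k+1$ for all $k$.
\end{defn}

In other words, a sorted word may jump upwards but can only descend one step at a time.

\begin{lem}\label{lem:sorting}
Every reduced word $r$ lies on a tight walk of commutations from a cosorted word $r^-$ to a sorted word $r^+$. If this walk reverses a packet, then the root of that packet with the smaller letter comes first in $r^+$.
\end{lem}

\begin{proof}
Starting from $r$, replace factors $ji$ by $ij$, where $j\ge i+2$, for as long as possible. This ends at a sorted word $r^+$. The opposite replacements lead from $r$ to a cosorted word $r^-$. In the resulting walk from $r^-$ through $r$ to $r^+$, each root keeps its letter, and each step moves a smaller letter to the left of a larger one. Both claims follow.
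\end{proof}

Which root of a commuting pair has the smaller letter could depend on the word. Here is the first of our two uses of the pattern $4321$.

\begin{lem}\label{lem:lower}
Let $w$ avoid $4321$, and let $\{\beta,\gamma\}\in M(w)$ be a packet of size two. Then the same root carries the smaller letter in every move which reverses this packet.
\end{lem}

\begin{proof}
Otherwise, the strands of $\beta$ lie below those of $\gamma$ at some moment of some reduced word, and above them at some moment of some reduced word. Then each strand of $\beta$ crosses each strand of $\gamma$. Since $\beta$ and $\gamma$ are crossings themselves, these four strands cross pairwise.
\end{proof}

\subsection{Sliding a crossing to the front}

Suppose the strands $a=g$ and $b=g+1$ cross in $w$. We want to bring their crossing to the front of a given word without disturbing anything else. This is possible when each strand which passes through $a$ and $b$ does so in two consecutive steps.

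\begin{defn}\label{def:slide}
We define \emph{slides} recursively. The empty word is a slide from $g$ to $g$. If $x$ is a slide from $g$ to $k$, then
\begin{itemize}
\item $x\,j$ is a slide from $g$ to $k$ whenever $|j-k|\ge2$, and
\item $x\,(k+1)\,k$ is a slide from $g$ to $k+1$.
\end{itemize}
The appended factors are called \emph{short blocks} and \emph{long blocks}, respectively.
\end{defn}

After a slide from $g$ to $k$, the strands $a$ and $b$ occupy positions $k$ and $k+1$ and have not crossed. In a long block, a third strand passes downwards through $b$ and then through $a$.

\begin{lem}\label{lem:slide}
Let $x\,k\,z$ be a reduced word, where $x$ is a slide from $g$ to $k$. Then there is a tight walk from $x\,k\,z$ to $g\,x\,z$ which only reverses packets containing $\alpha_g$.
\end{lem}

\begin{proof}
The displayed letter $k$ is the crossing $\alpha_g=\{a,b\}$. Move it to the left, one block at a time. A short block takes one commutation, and a long block takes one move $(h+1)\,h\,(h+1)\to h\,(h+1)\,h$. The packet of each move consists of $\alpha_g$ and the roots of that block, so these packets are distinct.
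\end{proof}

\begin{ex}
The word $21323$ is a sorted reduced word for $3421$. Its prefix $2132$ is a slide from $1$ to $3$ with two long blocks. The walk of Lemma \ref{lem:slide} is $21323\to21232\to12132$.
\end{ex}

The next proposition is the heart of the paper, and our second use of the pattern $4321$.

\begin{prop}\label{prop:peel}
Let $w$ avoid $4321$, and let $\alpha_g\in\Inv(w)$. Let $r$ be a sorted reduced word for $w$ whose first letter is larger than $g$. Then $r=x\,k\,z$, where $x$ is a slide from $g$ to $k$ and $xz$ is sorted.
\end{prop}

\begin{proof}
Let $a=g$ and $b=g+1$. Call a strand a \emph{transversal} if it lies between $a$ and $b$ at some moment before they cross. The strands $a$ and $b$ are adjacent at the start, and again when they cross. So a transversal enters by crossing one of them, and leaves by crossing the other. As $w$ avoids $4321$,
\begin{equation}\label{eq:transversals}
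\text{no two transversals cross each other.}
\end{equation}

Write $r=xy$, where $x$ is the longest prefix which is a slide from $g$, say to $k$. Then $y$ is nonempty, because $a$ and $b$ have yet to cross. By maximality, $y$ begins with $k+1$, $k-1$ or $k$. We rule out the first two possibilities.

Suppose $y$ begins with $k+1$. This letter moves a transversal $c$ down through $b$ into position $k+1$. The strand $c$ must still cross $a$, so some later letter is at most $k+1$. We claim that the first such letter equals $k+1$. If it is the second letter of $y$, then it is at least $k$ because $r$ is sorted, and it is not $k$ because $x$ is maximal. Otherwise it follows a letter which is at least $k+2$, and again the claim holds because $r$ is sorted.

When this letter is reached, $a$ and $c$ are still in positions $k$ and $k+1$, and $b$ is above them. The letter crosses $c$ with the strand $e$ in position $k+2$. We have $e\ne b$, since $b$ and $c$ have crossed already. Thus $e$ lies between $a$ and $b$, so it is a transversal. This contradicts \eqref{eq:transversals}.

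Next we show that $x$ contains a long block. Since $r$ is sorted and starts above $g$, its first letter which is at most $g+1$ is equal to $g+1$. If $x$ had only short blocks, then $k=g$ and $x$ would not contain $g+1$. So $y$ would begin with $g+1=k+1$, which we have just excluded. Consequently some transversal $c$ starts above $a$ and $b$, and ends below them.

Suppose $y$ begins with $k-1$. This letter moves a transversal $e$ up through $a$. Then $e$ starts below $a$ and $b$, and ends above them. So $e$ crosses $c$, again contradicting \eqref{eq:transversals}.

Therefore $y=kz$. It remains to check that $xz$ is sorted where $x$ and $z$ meet. Let $p$ be the last letter of $x$. By Definition \ref{def:slide}, either $p=k-1$ or $|p-k|\ge2$. Also $p\le k+1$, since $r$ is sorted. Hence $p\le k-1$, while the first letter of $z$, if there is one, is at least $k-1$.
\end{proof}

\subsection{Walking between sorted words}

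\begin{thm}\label{thm:sorted}
Let $w$ avoid $4321$. Any two sorted reduced words for $w$ are joined by a tight walk, and so are any two cosorted reduced words.
\end{thm}

\begin{proof}
Turning the diagram upside down preserves avoidance of $4321$, and exchanges sorted with cosorted words. So it is enough to treat sorted words $r$ and $r'$. We use induction on the length of $w$, the case of length zero being trivial.

Let $g$ be the smaller of the two first letters, and say $r'=g\,t'$. There is a tight walk from $r$ to a word $g\,t$, with $t$ sorted, which only reverses packets containing $\alpha_g$. Indeed, if $r$ begins with $g$ we take the empty walk, and otherwise we combine Proposition \ref{prop:peel} with Lemma \ref{lem:slide}.

Now $t$ and $t'$ are sorted reduced words for $s_gw$. Up to renaming two strands, the crossings of $s_gw$ are those of $w$ with one removed, so $s_gw$ avoids $4321$. By induction there is a tight walk from $t$ to $t'$. Prefixing $g$ gives a walk from $g\,t$ to $g\,t'$, whose packets are the images under $s_g$ of the packets of that walk. They are distinct, and none contains $\alpha_g$, because no move involves the first letter. Hence the combined walk from $r$ to $r'$ is tight.
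\end{proof}

\subsection{The belt}\label{ss:belt}

\begin{proof}[Proof of Theorem \ref{thm:main} for permutations]
Let $r$ and $t$ be reduced words for $w$. Lemma \ref{lem:sorting} gives a tight walk from $r^-$ to $r^+$ through $r$, and one from $t^-$ to $t^+$ through $t$. Theorem \ref{thm:sorted} gives tight walks from $r^+$ to $t^+$ and from $t^-$ to $r^-$. These are the four sides of a closed walk
\begin{equation}\label{eq:belt}
r^-\longrightarrow r^+\longrightarrow t^+\longrightarrow t^-\longrightarrow r^-
\end{equation}
which passes through $r$ and $t$.

Suppose a packet is reversed by the first and third sides. Then it has size two, and by Lemma \ref{lem:sorting} its root with the smaller letter comes first in $r^+$, and likewise in $t^+$. By Lemma \ref{lem:lower} this is the same root in both cases. So $r^+$ and $t^+$ order the packet in the same way, and the tight walk between them does not reverse it. By Lemma \ref{lem:four}, the walk \eqref{eq:belt} is a belt.
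\end{proof}

\begin{cor}\label{cor:exact}
If a permutation $w$ avoids $4321$, then
\[ 0\le |L_2(w)|-N_{3412}(w)-\diam G(w)\le N_{4312}(w)+N_{3421}(w)+N_{4132}(w)+N_{3241}(w). \]
\end{cor}

\begin{proof}
The first inequality is Corollary \ref{cor:main}. Gaetz and Gao \cite[\S 3.1]{GG} construct, for any permutation, two reduced words which agree on exactly
\[ N_{4321}+N_{3412}+N_{4312}+N_{3421}+N_{4132}+N_{3241} \]
packets. A walk between these words reverses all the other packets, which gives the second inequality.
\end{proof}

\section{Signed permutations}\label{sec:B}

The argument in type $B$ is the same, except that we must watch the letter $0$, and can no longer turn the diagram upside down.

\subsection{Symmetric wiring diagrams}

We use $2n$ strands and positions, indexed by $\pm1,\ldots,\pm n$. A letter $i\ge1$ exchanges positions $i$ and $i+1$, and simultaneously positions $-i$ and $-(i+1)$. The letter $0$ exchanges positions $-1$ and $1$. As before, a word is reduced if and only if no two strands cross twice; see \cite[\S 8.1]{BB}. A root is now a crossing together with its mirror image, and $w$ avoids $4321$ if and only if no four strands cross pairwise.

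Distinct letters $i$ and $j$ commute exactly when $|i-j|\ge2$. So sorted and cosorted words make sense, and Lemma \ref{lem:sorting} is unchanged. For the rest of this section, $w$ is a signed permutation which avoids $4321$.

\begin{lem}\label{lem:center}
At no moment of a reduced word for $w$ are the strands in positions $-1,1$ and the strands in positions $1,2$ both yet to cross.
\end{lem}

\begin{proof}
By symmetry, the strands in positions $-2,-1$ would also be yet to cross. The four middle strands would then end in the reverse order, so they would cross pairwise.
\end{proof}

\begin{lem}\label{lem:lowerB}
Lemma \ref{lem:lower} holds for $w$.
\end{lem}

\begin{proof}
Suppose that $\gamma$ carries the larger letter in one move, and $\beta$ carries the larger letter in another. Let $C$ be the pair of strands of $\gamma$ which is in positive positions at the first move. Let $B$ be the pair of strands of $\beta$ which is in positive positions at the second. At the first move, $C$ lies above all the strands of $\beta$. At the second, $B$ lies above all the strands of $\gamma$. So the four strands of $B\cup C$ cross pairwise, a contradiction.
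\end{proof}

\subsection{Slides in both directions}

\begin{prop}\label{prop:sortedB}
Theorem \ref{thm:sorted} holds for $w$.
\end{prop}

\begin{proof}
We begin with sorted words. Let $r$ and $g$ be as in Proposition \ref{prop:peel}. Then $g\ge1$. Indeed, if $g=0$, the first letter of $r$ which is at most $1$ equals $1$. Just before it, the strands $-1$ and $1$ have not moved and are yet to cross, contradicting Lemma \ref{lem:center}.

Thus a slide from $g$ keeps $a$ and $b$ in positive positions, and its long blocks do not use the letter $0$. So Lemma \ref{lem:slide} holds. The proof of Proposition \ref{prop:peel} applies word for word to the diagram on $2n$ strands, as does the induction in Theorem \ref{thm:sorted}.

For cosorted words we let $g$ be the larger of the two first letters, and use the mirror image of Definition \ref{def:slide}. A long block is now $(k-1)\,k$ with $k\ge2$, and it changes $k$ to $k-1$. Lemma \ref{lem:slide} again holds. Suppose $r$ is cosorted and starts below $g$, so that $g\ge1$. Write $r=xy$ with $x$ a maximal slide from $g$ to $k$, and define $a$, $b$ and transversals as before. Then \eqref{eq:transversals} holds.

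Suppose $y$ begins with $k-1$. If $k=1$ this contradicts Lemma \ref{lem:center}. If $k\ge2$, the letter moves a transversal $c$ up into position $k$. Since $r$ is cosorted and $x$ is maximal, the next letter which is at least $k-1$ equals $k-1$. It crosses $c$ with a strand other than $a$, and that strand lies between $a$ and $b$. This contradicts \eqref{eq:transversals}.

The first letter of $r$ which is at least $g-1$ equals $g-1$. So, as before, $x$ contains a long block, and some transversal passes upwards. If $y$ began with $k+1$, another transversal would pass downwards, and the two would cross. Hence $y=kz$. The last letter of $x$ is at least $k+1$, and the first letter of $z$, if any, is at most $k+1$. So $xz$ is cosorted, and the induction in Theorem \ref{thm:sorted} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for signed permutations]
Repeat the proof in \S\ref{ss:belt}, using Lemma \ref{lem:lowerB} and Proposition \ref{prop:sortedB}.
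\end{proof}

\section{More belts}\label{sec:more}

\subsection{Building larger permutations}

Some permutations which contain $4321$ can be reached by two simple operations. Dahlberg and Kim \cite{DK} studied their effect on diameters, and the second operation also underlies the computation for $w_0$ in \cite{RR}. We check that they preserve belts.

\begin{prop}\label{prop:closure}
Let $w\in S_n$.
\begin{enumerate}
\item If $w$ is the direct sum of two belted permutations, then $w$ is belted.
\item If $w(n)=1$ or $w(1)=n$, and deleting this entry leaves a belted permutation, then $w$ is belted.
\end{enumerate}
\end{prop}

\begin{proof}
In each case we build a closed walk of the shape \eqref{eq:belt} through given words $r$ and $t$, with a new meaning for the four corners.

(1) The word $r$ is a shuffle of reduced words $r_1$ and $r_2$ for the summands. Put $r^+=r_1r_2$ and $r^-=r_2r_1$. There is a tight walk from $r^-$ through $r$ to $r^+$ which only reverses packets with one root in each summand. Do the same for $t$. For $i=1,2$, split a belt through $r_i$ and $t_i$ into two walks. Use the first walks to join $r^+$ to $t^+$, and the second walks to join $r^-$ to $t^-$. Every packet is reversed at most twice.

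(2) By symmetry assume $w(n)=1$, so that strand $1$ rises through all the others. Call a crossing \emph{foreign} if it does not involve strand $1$. Let $r^+$ (resp.\ $r^-$) be the word in which strand $1$ makes all its crossings first (resp.\ last), and the foreign crossings keep the order they have in $r$.

To walk from $r$ to $r^+$, take the last foreign crossing which precedes a crossing of strand $1$. It begins a factor $j\,k\,(k+1)\cdots(n-1)$ with $j\notin\{k-1,k\}$. We can move it to the end of this factor using commutations and at most one move $j\,(j-1)\,j\to(j-1)\,j\,(j-1)$. Now repeat. Each move reverses a packet with exactly one foreign crossing, and takes that crossing from first place to last.

Rotating the diagram by a half turn gives a walk from $r^-$ to $r$ with the same property. So the walk from $r^-$ through $r$ to $r^+$ is tight, and only reverses packets which involve strand $1$. Do the same for $t$. Finally, take a belt for the remaining strands, and use its two halves to join $r^+$ to $t^+$ and $r^-$ to $t^-$.
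\end{proof}

\begin{cor}
Conjecture \ref{conj:GG} holds for every permutation which can be built from $4321$-avoiding permutations by the operations of Proposition \ref{prop:closure}.
\end{cor}

\subsection{Straight words}

Let $W$ be any finite Coxeter group. We view roots as linear functions on the reflection representation, and write $C$ for the open dominant chamber. If $p\in C$ and $q\in wC$, the segment $[p,q]$ meets the hyperplanes of the roots $\beta\in\Inv(w)$ in increasing order of
\begin{equation}\label{eq:time}
\tau_\beta(p,q)=\log\beta(p)-\log(-\beta(q)).
\end{equation}
When there are no ties, this is the order of a reduced word $r(p,q)$. The words $r(p,q)$ are the straight words. They are close relatives of the coherent monotone paths of Billera and Sturmfels \cite{BS}.

\begin{lem}\label{lem:oneend}
For almost all $(p,p',q)\in C\times C\times wC$, the words $r(p,q)$ and $r(p',q)$ are joined by a tight walk. The same holds when $p$ is fixed and $q$ moves.
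\end{lem}

\begin{proof}
Let $Y$ range over the codimension two intersections of root hyperplanes. If two roots vanishing on $Y$ are tied in \eqref{eq:time}, then $[p,q]$ meets $Y$, so $p$ lies on the hyperplane $Y+\R q$. For almost all $q$ these hyperplanes are distinct. Indeed, if $Y+\R q=Y'+\R q$ with $Y\ne Y'$, then $Y+Y'$ is a hyperplane containing $q$.

For almost all $p$ and $p'$, the segment $[p,p']$ crosses the hyperplanes $Y+\R q$ one at a time, and each at most once. Move the starting point along this segment. The word can only change when the segment to $q$ passes through some $Y$. It then does so at a point which lies on no root hyperplanes but those containing $Y$. The gallery changes by going around $Y$ on the other side, which is the move reversing the packet of $Y$. So no packet is reversed twice. The second statement is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:straight}]
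Let the two words be $r(p,q)$ and $r(p',q')$. They do not change when the four points are perturbed slightly. So Lemma \ref{lem:oneend} provides four tight walks
\[ r(p,q)\longrightarrow r(p',q)\longrightarrow r(p',q')\longrightarrow r(p,q')\longrightarrow r(p,q). \]
Let $\beta$ and $\gamma$ be two roots of a packet, and put $\delta=\tau_\beta-\tau_\gamma$. By \eqref{eq:time},
\[ \delta(p,q)+\delta(p',q')=\delta(p',q)+\delta(p,q'). \]
If all four walks reversed the packet, the two terms on the left would have one sign and the two on the right would have the other. This is impossible, so Lemma \ref{lem:four} applies.
\end{proof}

\subsection{What goes wrong in general}\label{ss:fails}

Both of our uses of pattern avoidance are necessary for the construction in \S\ref{sec:sorted}.

\begin{ex}
Let $w=4321$. In the sorted word $232123$ with $g=1$, the strands $3$ and $4$ are transversals which cross, and the conclusion of Proposition \ref{prop:peel} fails.

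Lemma \ref{lem:lower} fails too. The crossings $\{1,2\}$ and $\{3,4\}$ carry the letters $1$ and $3$ at the start of $132132$, but the letters $3$ and $1$ at the end of $213213$. These two sorted words differ on all seven packets, as do the corresponding cosorted words $312312$ and $231231$. So the closed walk \eqref{eq:belt} has length at least $2+7+2+7=18$, whereas a belt has length at most $14$.
\end{ex}

Nevertheless $4321$ is belted, by Proposition \ref{prop:closure}. Its belts come from moving one strand to the beginning or the end of the word. We do not know how to combine this construction with sorting in general, and we do not know whether every permutation is belted. A positive answer would prove Conjecture \ref{conj:GG}, and with it Conjecture \ref{conj:RR} in type $A$.

\end{document}
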